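\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbf K}
\newcommand{\GG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local mass and holonomy]{On Toda Systems with Arbitrary Singularities: Local Mass by Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B44, 35J47}
\keywords{Toda system, local mass, holonomy, Weyl group, a priori estimate, blowup solutions}

\begin{abstract}
We give a short proof of the local mass theorem of Lin, Wei, Yang and Zhang for singular Toda systems with $C^1$ coefficients, and of the estimates which they derive from it. The argument is the same in every rank and shows: (i) Each local mass is twice an integer combination of $1$ and the numbers $\mu_j=1+\alpha_j$, where $\alpha_j$ are the strengths of the source. (ii) For integer strengths and $\rho_i\notin4\pi\N$, solutions on a closed surface obey an a priori bound. (iii) If $1,\alpha_1,\dots,\alpha_n$ are rationally independent, then $u_i^k(x)+2\log|x|\le C$ near a blowup point at the source. To prove (i) we compare the holonomies of an almost flat unitary connection on two circles. No selection of bubbles, classification theorem, Pohozaev identity or small mass regularity is needed for this.
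\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemann surface of area one, let $S=\{p_1,\dots,p_N\}\subset M$, and let $\K=(k_{ij})_{n\times n}$ be the Cartan matrix of a complex semisimple Lie algebra. The singular Toda system is
\begin{equation}\label{global}
\Delta_gu_i+\sum_{j=1}^nk_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big)=\sum_{t=1}^N4\pi\alpha_t^i(\delta_{p_t}-1),\qquad \int_Mu_i\,dV_g=0 .
\end{equation}
Here the $h_i$ are positive $C^1$ functions, $\rho_i\ge0$ and $\alpha_t^i>-1$. We write $G$ for the Green function of $-\Delta_g$ with mean zero. As usual, the regular part $\tilde u_i=u_i+4\pi\sum_t\alpha_t^iG(\cdot,p_t)$ of a solution is required to be continuous.

Lin, Wei, Yang and Zhang \cite{LWYZ} studied \eqref{global} for the matrices
$$A_2=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad B_2=\begin{pmatrix}2&-1\\-2&2\end{pmatrix},\qquad G_2=\begin{pmatrix}2&-1\\-3&2\end{pmatrix}.$$
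For these matrices the five theorems below are theirs. Our purpose is to give a simpler proof. Since the rank plays no role in it, we state the results for every $\K$. Throughout, $\N=\{1,2,\dots\}$.

\begin{thm}\label{t-apriori}
Suppose that $\alpha_t^i\in\N\cup\{0\}$ and $\rho_i\notin4\pi\N$ for all $i,t$. Then the solutions of \eqref{global} are uniformly bounded on each compact subset of $M\setminus S$.
\end{thm}

A point $p$ is a blowup point of a sequence $u^k$ if the regular parts satisfy $\max_i\tilde u_i^k(x_k)\to\infty$ for some $x_k\to p$. For a single equation, blowup forces the mass to concentrate \cite{BM}. For a system, this remains true of one component.

\begin{thm}\label{t-concen}
Let $u^k$ solve \eqref{global} with bounded parameters $\rho_i^k>0$, and suppose that $u^k$ has a blowup point. Along a subsequence, the blowup set $\mathcal B$ is finite and, for some $i$,
$$u_i^k-\log\int_Mh_ie^{u_i^k}dV_g\to-\infty\quad\text{locally uniformly in }M\setminus(\mathcal B\cup S).$$
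\end{thm}

The main theorem is local. Write $B_r=B(0,r)\subset\R^2$, and let $u^k$ solve
\begin{equation}\label{local}
\Delta u_i^k+\sum_{j=1}^nk_{ij}h_j^ke^{u_j^k}=4\pi\alpha_i\delta_0\quad\text{in }B_1,\qquad i=1,\dots,n,
\end{equation}
where $\alpha_i>-1$ and the regular parts $u_i^k-2\alpha_i\log|x|$ are continuous on $\bar B_1$. We assume
\begin{equation}\label{hyp}
\frac1C\le h_i^k\le C,\qquad\|h_i^k\|_{C^1(B_1)}\le C,\qquad\operatorname*{osc}_{\partial B_1}u_i^k\le C,\qquad\int_{B_1}h_i^ke^{u_i^k}\le C.
\end{equation}
After passing to a subsequence, the local masses are
\begin{equation}\label{mass}
\sigma_i=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}h_i^ke^{u_i^k}.
\end{equation}
Put $\mu_i=1+\alpha_i$. Let $R_i:\R^n\to\R^n$ add $2\mu_i-(\K\sigma)_i$ to the $i$th entry of $\sigma$ and leave the other entries unchanged. Let $\Gamma(\mu)$ be the orbit of $0$ under $R_1,\dots,R_n$. In rank two it consists of $0$ and the pairs listed in \cite{LWYZ}. By induction,
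\begin{equation}\label{form}
\text{every entry of every element of $\Gamma(\mu)$ lies in }2\Z\mu_1+\dots+2\Z\mu_n .
\end{equation}

\begin{thm}\label{t-main}
Under \eqref{local} and \eqref{hyp}, $\sigma\in\Gamma(\mu)+2\Z^n$. In particular
$$\sigma_i=2(N_{i,1}\mu_1+\dots+N_{i,n}\mu_n+N_{i,n+1}),\qquad i=1,\dots,n,$$
with integers $N_{i,j}$.
\end{thm}

Following \cite{LWYZ}, we say that $\alpha$ satisfies the $Q$-condition if $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\mathbb Q$.

\begin{thm}\label{t-Q}
Assume in addition that $0$ is the only blowup point in $\bar B_1$ and that $\alpha$ satisfies the $Q$-condition. Then $\sigma\in\Gamma(\mu)\setminus\{0\}$, and
$$u_i^k(x)+2\log|x|\le C\quad\text{in }B_1,\qquad i=1,\dots,n.$$
\end{thm}

For \eqref{global}, put $\mu_t=(1+\alpha_t^1,\dots,1+\alpha_t^n)$ and
$$\Gamma_i=\Big\{2\pi\sum_{t=1}^N\sigma_{t,i}+4\pi m:\ \sigma_t\in\Gamma(\mu_t),\ m\in\N\cup\{0\}\Big\}.$$
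The factor $2\pi$ is the one dictated by \eqref{mass}. The first arXiv version of \cite{LWYZ} has $4\pi$ in its place, which we read as a misprint.

\begin{thm}\label{t-apriori2}
Suppose that, for each $t$, the vector $(\alpha_t^1,\dots,\alpha_t^n)$ is integral or satisfies the $Q$-condition. If $\rho_i\notin\Gamma_i$ for all $i$, then the solutions of \eqref{global} are uniformly bounded on each compact subset of $M\setminus S$.
\end{thm}

Theorem \ref{t-main} goes back to Li and Shafrir \cite{LS} for $n=1$, $\alpha=0$, and to Jost, Lin and Wang \cite{JLW} for $A_2$, $\alpha=0$. The proof in \cite{LWYZ} builds on \cite{LWZ}. It selects the bubbles, groups them by distance, and follows the mass from one scale to the next. The steps rely on the Pohozaev identity, on the classification of entire solutions, and on the monodromy of an ordinary differential equation attached to a limiting Liouville equation. Lin, Yang and Zhong \cite{LYZ} carried this scheme to the types $A_n,B_n,C_n$ and expressed the answer through the Weyl group.

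Two recent works are closer to ours. For $h_i^k\equiv1$, Nie \cite{Nie} proves the sharper conclusion $\sigma\in\Gamma(\mu)$ for all simple Lie algebras. Like us, he compares the source with one circle that encloses all the bubbles. He does so with the holomorphic $W$-invariants. These require Drinfeld--Sokolov reduction and estimates of higher derivatives on that circle, and they cease to be holomorphic when $h_i^k$ varies. For $A_2$ and bounded $\Delta\log h_i^k$, the congruence of Theorem \ref{t-main} is stated by Lee, Li, Wei, Yang and Zhang \cite[Lemma 2.1]{LLWYZ}. We have seen the statement of that lemma but not its proof, so we cannot compare the methods, and we claim no priority for the use of holonomy in that case.

Our argument applies the monodromy idea of \cite{LWYZ} to $u^k$ itself, before any limit is taken. For constant $h_i^k$, the system says that a certain unitary connection is flat. This is classical; see \cite{LeSa,Dol}. For variable $h_i^k$, the same connection can be written with curvature of size $|\nabla h_i^k|e^{u_i^k/2}$. By the mass bound, its integral over $B_r$ is $O(r)$, however many bubbles $B_r$ contains. The holonomy around the source is therefore almost conjugate to the holonomy around all the bubbles, and this is Theorem \ref{t-main}. Since the group is compact, only $L^1$ bounds on circles are needed, and Green's formula supplies them. Holonomy around a singular point is a familiar invariant in gauge theory \cite{SS}, and its control by curvature is also standard; see \cite{CV}.

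The paper is arranged as follows. Section 2 recalls Green's formula and the facts about compact groups that we use. Section 3 contains two elementary lemmas, and Section 4 proves Theorem \ref{t-main}. Sections 5 and 6, which are needed only for the other four theorems, treat the Pohozaev identity and its consequences.

\section{Review of Green's formula and the Weyl group}

\subsection{The integral form of the system}
The potential of a nonnegative function $f\in L^1(\R^2)$ is
$$U(x)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,f(y)\,dy .$$
The letter $C$ denotes constants independent of $k$.

\begin{Def}\label{d-toda}
Let $f_1^k,\dots,f_n^k\ge0$ satisfy $\int_{\R^2}f_i^k\le C$, and let their potentials $U_i^k$ be continuous in $B_R$. We call $f^k$ a Toda sequence on $B_R$ with source $\alpha$ if
\begin{equation}\label{int}
f_i^k=|x|^{2\alpha_i}\exp\Big(b_i^k+\sum_jk_{ij}U_j^k\Big)\quad\text{in }B_R\setminus\{0\},
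\end{equation}
where $b_i^k\in C^1(B_R)$ and $|\nabla b_i^k|\le C$.
\end{Def}

By elliptic regularity, $f_i^k$ is $C^1$ and $U_i^k$ is $C^2$ in $B_R\setminus\{0\}$, and $-\Delta U_i^k=f_i^k$ there.

Under \eqref{local} and \eqref{hyp}, the functions $f_i^k=h_i^ke^{u_i^k}\mathbf 1_{B_1}$ form a Toda sequence on $B_{1/2}$. Indeed, let $\eta_i^k$ be the harmonic extension of $u_i^k|_{\partial B_1}$. In complex notation, Green's formula for the disk gives \eqref{int} with
$$b_i^k(x)=\log h_i^k(x)+\eta_i^k(x)+\frac1{2\pi}\sum_jk_{ij}\int_{B_1}\log\frac{|1-x\bar y|}{1+|y|}\,f_j^k(y)\,dy .$$
By \eqref{hyp}, each term has bounded gradient in $B_{1/2}$.

For a Toda sequence put
$$\sigma_i^k(r)=\frac1{2\pi}\int_{B_r}f_i^k,\qquad \eps^k(r)=\sum_i\int_{\R^2}\omega_rf_i^k,\qquad\omega_r(y)=\min\Big\{\frac{|y|}r,\frac r{|y|}\Big\}.$$
Thus $\eps^k(r)$ measures the mass at distance comparable to $r$ from the origin. The weight $\omega_r$ belongs to $C_0(\R^2)$ and vanishes at $0$. For any finite measure $\nu$, dominated convergence gives
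\begin{equation}\label{dom}
\int\omega_r\,d\nu\to0\qquad\text{as }r\to0\text{ and as }r\to\infty.
\end{equation}

\begin{Def}
A vector $\sigma$ is a neck mass of $f^k$ if, along a subsequence, there are radii $r_k\to0$ with $\eps^k(r_k)\to0$ and $\sigma^k(r_k)\to\sigma$.
\end{Def}

We always pass to a subsequence so that $f_i^k\,dx\rightharpoonup\nu_i$ against $C_0(\R^2)$. The local mass is $\sigma_i=\nu_i(\{0\})/2\pi$, in agreement with \eqref{mass}. If $\partial B_r$ has measure zero for each $\nu_i$, then $\sigma_i^k(r)\to\nu_i(B_r)/2\pi$ and $\eps^k(r)\to\sum_i\int\omega_r\,d\nu_i$. Letting $r\to0$, we see from \eqref{dom} and a diagonal argument that \emph{the local mass is a neck mass}.

\subsection{The compact group}
Let $\GG$ be the compact simply connected group associated with $\K$, realized as a group of unitary matrices. Its Lie algebra $\operatorname{Lie}\GG$ consists of the skew-Hermitian elements of its complexification $\mathfrak g$. The Chevalley generators $H_j,E_j,E_j^*\in\mathfrak g$ can be chosen so that the $H_j$ are linearly independent commuting Hermitian matrices and
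\begin{equation}\label{chev}
[H_l,E_j]=k_{jl}E_j,\qquad[E_j,E_l^*]=\delta_{jl}H_j.
\end{equation}
Put $\mathfrak h=\sum_j\R H_j$ and $L=\sum_j\Z H_j$. The simple roots are the linear forms $\beta_j$ on $\mathfrak h$ with $\beta_j(H_l)=k_{jl}$. The Weyl group $W$ is generated by the reflections $s_jZ=Z-\beta_j(Z)H_j$, and it preserves $L$. Writing $\ii=\sqrt{-1}$, we have for $Z,Z'\in\mathfrak h$
\begin{equation}\label{conj}
e^{2\pi\ii Z'}\text{ is conjugate to }e^{2\pi\ii Z}\text{ in }\GG\quad\Longrightarrow\quad Z'\in WZ+L.
\end{equation}
This combines two textbook facts \cite[IV.2 and V.7]{BtD}: conjugate elements of a maximal torus lie in one $W$-orbit, and for simply connected $\GG$ the kernel of $Z\mapsto e^{2\pi\ii Z}$ is $L$. For $A_n$ one takes $\GG=SU(n+1)$, $E_j=e_{j,j+1}$ and $H_j=e_{jj}-e_{j+1,j+1}$. Then \eqref{conj} just says that conjugate matrices have the same eigenvalues.

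Define $X\in\mathfrak h$ by $\beta_j(X)=\mu_j$ for all $j$, and put
$$Y(\sigma)=X-\frac12\sum_j\sigma_jH_j .$$
Then $Y:\R^n\to\mathfrak h$ is a bijection and $s_jY(\sigma)=Y(R_j\sigma)$. Hence
\begin{equation}\label{dict}
Y(\Gamma(\mu))=WX,\qquad Y(\Gamma(\mu)+2\Z^n)=WX+L.
\end{equation}

\section{Two Lemmas}

Let $\|\cdot\|$ be the operator norm. For $T,T'\in\GG$ put
$$d(T,T')=\min_{c\in\GG}\|cTc^{-1}-T'\|.$$
This is a continuous pseudometric, and it vanishes exactly on conjugate pairs. The first lemma is the standard estimate for holonomy. We include its proof.

\begin{lem}\label{l-hol}
Let $P,Q:[t_0,t_1]\times\R/2\pi\Z\to\operatorname{Lie}\GG$ be $C^1$ functions of $(t,\theta)$, and put $F=P_t-Q_\theta+[Q,P]$. Solve $\psi_\theta=\psi P$, $\psi(t,0)=I$, and let $T(t)=\psi(t,2\pi)\in\GG$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\|T(t)-e^{2\pi P_0}\|\le\int_0^{2\pi}\|P(t,\theta)-P_0\|\,d\theta$ for every $P_0\in\operatorname{Lie}\GG$;
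\item[(b)] $\displaystyle d(T(t_0),T(t_1))\le\int_{t_0}^{t_1}\int_0^{2\pi}\|F\|\,d\theta\,dt$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by a unitary matrix preserves the norm. Thus (a) follows by integrating $(\psi e^{-\theta P_0})_\theta=\psi(P-P_0)e^{-\theta P_0}$. For (b), differentiation gives
$$\big(\psi_t\psi^{-1}-\psi Q\psi^{-1}\big)_\theta=\psi F\psi^{-1}.$$
Integrate over $[0,2\pi]$ and multiply on the right by $T$. With $Q_0(t)=Q(t,0)$, we get
$$\|T'+[Q_0,T]\|\le\int_0^{2\pi}\|F\|\,d\theta.$$
Let $c(t)\in\GG$ solve $c'=cQ_0$, $c(t_0)=I$. Then $(cTc^{-1})'=c\,(T'+[Q_0,T])\,c^{-1}$, and (b) follows by integrating in $t$.
\end{proof}

The second lemma does not use the equation.

\begin{lem}\label{l-av}
Let $U$ be the potential of a nonnegative $f\in L^1(\R^2)$. Put $m=\frac1{2\pi}\int_{B_r}f$ and $\eps=\int\omega_rf$. Then, with an absolute constant $C$,
$$\int_{B_{2r}\setminus B_r}\Big(|x\cdot\nabla U+m|+|x|\sqrt f\Big)\frac{dx}{|x|^2}\le C(\eps+\sqrt\eps).$$
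\end{lem}

\begin{proof}
Replacing $f$ by $r^2f(r\,\cdot)$, we may assume $r=1$. Since $\omega_1\ge\frac12$ on $B_2\setminus B_1$, the Cauchy--Schwarz inequality bounds the integral of $\sqrt f$ by $C\sqrt\eps$. Next,
$$x\cdot\nabla U(x)+m=-\frac1{2\pi}\int\Big(\frac{x\cdot(x-y)}{|x-y|^2}-\mathbf 1_{B_1}(y)\Big)f(y)\,dy .$$
For $x\in B_2$, the modulus of the bracket is at most $|y|/|x-y|$ if $|y|<1$, and at most $2/|x-y|$ if $|y|\ge1$. Since $\int_{B_2}|x-y|^{-1}dx\le C\min\{1,|y|^{-1}\}$, its integral in $x$ is at most $C\omega_1(y)$. Fubini's theorem finishes the proof.
\end{proof}

\section{Local mass on a disk centered at $0$}

\begin{prop}\label{p-main}
Every neck mass of a Toda sequence lies in $\Gamma(\mu)+2\Z^n$.
\end{prop}

\begin{proof}
We fix $k$ and omit it from the notation. Use the coordinates $x=e^{t+\ii\theta}$, so that $dt\,d\theta=dx/|x|^2$. Put
$$\Phi=tX+\frac12\sum_jU_jH_j,\qquad a_j=\frac12|x|\sqrt{f_j},\qquad E=\sum_ja_jE_j,$$
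and define $C^1$ functions with values in $\operatorname{Lie}\GG$ by
$$P=\ii(\Phi_t+E+E^*),\qquad Q=-\ii\Phi_\theta+E-E^*.$$

\medskip\noindent\emph{Step 1. The curvature is small.}
Equation \eqref{int} says that $a_j=\frac12\exp(\beta_j(\Phi)+b_j/2)$. By \eqref{chev}, for $\tau=t$ or $\theta$,
$$E_\tau=[\Phi_\tau,E]+D^\tau,\qquad\text{where }D^\tau=\frac12\sum_ja_j(\partial_\tau b_j)E_j .$$
Using this identity and its adjoint, we find
\begin{align*}
P_t&=\ii\Phi_{tt}+\ii[\Phi_t,E-E^*]+\ii\big(D^t+(D^t)^*\big),\\
Q_\theta&=-\ii\Phi_{\theta\theta}+[\Phi_\theta,E+E^*]+D^\theta-(D^\theta)^*,\\
[Q,P]&=[\Phi_\theta,E+E^*]-\ii[\Phi_t,E-E^*]+2\ii[E,E^*].
\end{align*}
Since $-\Delta U_j=f_j$, we also have $\Phi_{tt}+\Phi_{\theta\theta}=-2\sum_ja_j^2H_j=-2[E,E^*]$. So all terms of $F=P_t-Q_\theta+[Q,P]$ cancel except those containing $D^t$ or $D^\theta$. As $|\partial_\tau b_j|\le C|x|$, this gives $\|F\|\le C|x|^2\sum_j\sqrt{f_j}$. For $2r<R$, the Cauchy--Schwarz inequality and the mass bound yield
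\begin{equation}\label{curv}
\int_{-\infty}^{\log2r}\int_0^{2\pi}\|F\|\,d\theta\,dt\le C\sum_j\int_{B_{2r}}\sqrt{f_j}\,dx\le Cr .
\end{equation}

\medskip\noindent\emph{Step 2. The holonomy detects the enclosed mass.}
By the definition of $Y$,
$$P-\ii Y(\sigma(r))=\frac\ii2\sum_j\big(x\cdot\nabla U_j+\sigma_j(r)\big)H_j+\ii(E+E^*).$$
Apply Lemma \ref{l-av}, noting that $\eps(r)\le C$. We obtain $t_r\in[\log r,\log2r]$ at which the integral in $\theta$ of the norm of this expression is at most $C\sqrt{\eps(r)}$. By Lemma \ref{l-hol}(a),
\begin{equation}\label{near}
\big\|T(t_r)-e^{2\pi\ii Y(\sigma(r))}\big\|\le C\sqrt{\eps(r)} .
\end{equation}

\medskip\noindent\emph{Step 3. Comparison of two circles.}
Let $0<s<r/2$. Lemma \ref{l-hol}(b) and \eqref{curv} give $d(T(t_s),T(t_r))\le Cr$. Use \eqref{near} at both radii and let $s\to0$, with $k$ still fixed. Then $\sigma(s)\to0$, and $\eps(s)\to0$ by \eqref{dom}. Restoring the index $k$, we conclude that
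$$d\big(e^{2\pi\ii X},\,e^{2\pi\ii Y(\sigma^k(r))}\big)\le C\Big(r+\sqrt{\eps^k(r)}\Big).$$
If $\sigma$ is a neck mass, take $r=r_k$ and let $k\to\infty$. It follows that $e^{2\pi\ii Y(\sigma)}$ is conjugate to $e^{2\pi\ii X}$. Now apply \eqref{conj} and \eqref{dict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Section 2, $\sigma$ is a neck mass of the Toda sequence $h_i^ke^{u_i^k}\mathbf 1_{B_1}$. Apply Proposition \ref{p-main} and \eqref{form}.
\end{proof}

\section{Pohozaev identity and concentration}

The two lemmas of this section are known in substance. We derive the Pohozaev identity by symmetrization, as in \cite{OS}. The small mass estimate is that of Brezis and Merle \cite{BM}. The use of the Pohozaev identity to find a concentrating component appears in \cite{BaMa}.

Choose positive integers $d_i$ such that $(d_ik_{ij})$ is symmetric. This matrix is positive definite.

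\begin{lem}\label{l-poh}
Every neck mass $\sigma$ of a Toda sequence satisfies
\begin{equation}\label{poh}
\sum_{i,j}d_ik_{ij}\sigma_i\sigma_j=4\sum_id_i\mu_i\sigma_i .
\end{equation}
If $\alpha$ satisfies the $Q$-condition, then $\sigma\in\Gamma(\mu)$.
\end{lem}

\begin{proof}
Fix $k$ and $r<R/4$. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\xi(x)=\chi(x/r)x$. Since $|x|^2f_i\to0$ at the origin, $\int\operatorname{div}(f_i\xi)=0$. By \eqref{int}, this means
\begin{align*}
-\sum_jk_{ij}\int f_i\,\xi\cdot\nabla U_j&=\int f_i\big(\operatorname{div}\xi+2\alpha_i\chi(x/r)+\xi\cdot\nabla b_i\big)\\
&=4\pi\mu_i\sigma_i(r)+O(\eps(r)+r).
\end{align*}
For fixed $k$, the function $|x|\int f_j(y)|x-y|^{-1}dy$ is bounded on $B_{2r}$: split the integral at $|x-y|=|x|/2$ and use that $|y|^2f_j(y)$ is bounded on $B_{3r}$. So the left side is an absolutely convergent double integral. Multiply by $d_i$, sum over $i$, and symmetrize in $(i,x)$ and $(j,y)$. The left side becomes
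$$\frac1{4\pi}\sum_{i,j}d_ik_{ij}\iint\Theta(x,y)f_i(x)f_j(y)\,dx\,dy,\qquad\Theta=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.$$
Suppose $|x|\le|y|$. Then $\Theta=1$ if $|y|<r$, $|\Theta|\le C$ if $r\le|y|\le4r$, and $|\Theta|\le4r/|y|$ if $|y|>4r$. By symmetry,
$$|\Theta(x,y)-\mathbf 1_{B_r}(x)\mathbf 1_{B_r}(y)|\le C(\omega_r(x)+\omega_r(y))\quad\text{for all }x\ne y.$$
Hence the left side equals $\pi\sum d_ik_{ij}\sigma_i(r)\sigma_j(r)+O(\eps(r))$. Taking $r=r_k$ proves \eqref{poh}.

Give $\mathfrak h$ the inner product $(H_i,H_j)=d_ik_{ij}$. It is $W$-invariant, $(H_i,X)=d_i\mu_i$, and \eqref{poh} says that $|Y(\sigma)|=|X|$. By Proposition \ref{p-main}, $Y(\sigma)=w(X+\lambda)$ with $w\in W$ and $\lambda=\sum_jm_jH_j\in L$. Therefore
$$2\sum_jd_jm_j\mu_j=-|\lambda|^2\in\Z .$$
The $Q$-condition forces $\lambda=0$, and then $\sigma\in\Gamma(\mu)$ by \eqref{dict}.
\end{proof}

\begin{lem}\label{l-alt}
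Let $\sigma$ be the local mass of a Toda sequence on $B_R$. Then $b_i^k\le C$ for all $i$. Moreover:
\begin{enumerate}
\item[(a)] If $\sigma=0$, the $U_i^k$ are uniformly bounded on a fixed disk about $0$.
\item[(b)] If $\sigma\ne0$, there is an $i$ such that $\sigma_i>0$ and $b_i^k\to-\infty$ uniformly on $B_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar U_j^k(r)$ be the mean of $U_j^k$ on $\partial B_r$. As $k\to\infty$,
$$\bar U_j^k(r)=\frac1{2\pi}\int\log\frac{1+|y|}{\max\{r,|y|\}}\,f_j^k\,dy\ \to\ \bar U_j(r):=\frac1{2\pi}\int\log\frac{1+|y|}{\max\{r,|y|\}}\,d\nu_j .$$
By dominated convergence, $\bar U_j(r)=(\sigma_j+o(1))\log\frac1r$ as $r\to0$. Jensen's inequality on circles, applied to \eqref{int}, gives
$$e^{b_i^k(0)}\int_0^Rr^{2\mu_i-1}\exp\Big(\sum_jk_{ij}\bar U_j^k(r)\Big)dr\le C\int_{B_R}f_i^k\le C .$$
The integrand converges to a positive function which equals $r^{2\mu_i-1-(\K\sigma)_i+o(1)}$ as $r\to0$. By Fatou's lemma and the bound on $\nabla b_i^k$, we get $b_i^k\le C$, and $b_i^k\to-\infty$ whenever $(\K\sigma)_i>2\mu_i$. If $\sigma\ne0$, then \eqref{poh} provides an $i$ with $\sigma_i>0$ and $(\K\sigma)_i\ge4\mu_i$. This proves (b).

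Now let $\sigma=0$. Given $\delta>0$, fix $r$ so small that $\int_{B_{2r}}f_j^k\le\delta$ for all $j$ and all large $k$. On $B_r$ we have $U_j^k=V_j^k+O(1)$, where
$$V_j^k(x)=\frac1{2\pi}\int_{B_{2r}}\log\frac{4r}{|x-y|}\,f_j^k(y)\,dy\ge0 .$$
Jensen's inequality for the normalized measure $f_j^k\,dy$ on $B_{2r}$ gives
$$\int_{B_r}e^{pV_j^k}\le\sup_{y\in B_{2r}}\int_{B_r}\Big(\frac{4r}{|x-y|}\Big)^{p\delta/2\pi}dx<\infty\qquad\text{if }0<p\delta<4\pi .$$
Since $k_{ij}\le0$ for $i\ne j$, we have $f_i^k\le C|x|^{2\alpha_i}e^{2V_i^k}$ on $B_r$. For small $\delta$, H\"older's inequality therefore bounds $f_i^k$ in $L^q(B_r)$ for some $q>1$. Hence $U_i^k$ is bounded on $B_{r/2}$.
\end{proof}

\section{Proof of Theorem \ref{t-apriori}, Theorem \ref{t-concen}, Theorem \ref{t-Q} and Theorem \ref{t-apriori2}}

We use two observations. First, Proposition \ref{p-main} and \eqref{form} show that
\begin{equation}\label{even}
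\nu_i(\{0\})\in4\pi(\N\cup\{0\})\quad\text{when the source $\alpha$ is integral.}
\end{equation}
Second, if $f^k$ is a Toda sequence on $B_R$ and $p\in B_R\setminus\{0\}$, then $f^k(p+\cdot)$ is a Toda sequence with source $0$ on a small disk. The translation changes $U_i^k$ and $b_i^k$ by bounded amounts. Thus \eqref{even} and Lemma \ref{l-alt} apply at $p$ as well.

\begin{proof}[Proof of Theorem \ref{t-Q}]
Put $f_i^k=h_i^ke^{u_i^k}\mathbf 1_{B_1}$. Lemma \ref{l-poh} gives $\sigma\in\Gamma(\mu)$. Since $0$ is a blowup point, Lemma \ref{l-alt}(a) gives $\sigma\ne0$.

Suppose that the inequality fails. Along a subsequence there are points $x_k\ne0$ with $|x_k|^2\max_if_i^k(x_k)\to\infty$. As $0$ is the only blowup point, $s_k=|x_k|\to0$. Put $\hat f^k(x)=s_k^2f^k(s_kx)$. Its potentials differ from $U_i^k(s_kx)$ by constants, so $\hat f^k$ is a Toda sequence with source $\alpha$ on every disk $B_R$, for large $k$. Denote its data by $\hat b_i^k$. We may assume that $\hat f_i^k\,dx\rightharpoonup\hat\nu_i$ and $x_k/s_k\to p$, where $|p|=1$.

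The sequence $\hat f^k$ is unbounded near $p$. By Lemma \ref{l-alt}(a), $p$ is an atom of $\hat\nu=\sum_j\hat\nu_j$. By Lemma \ref{l-alt}(b), there is an $i$ with $\hat\nu_i(\{p\})>0$ and $\hat b_i^k\to-\infty$ near $p$. The gradient bound then gives $\hat b_i^k\to-\infty$ on every disk. By Lemma \ref{l-alt}(a) again, $\hat f_i^k\to0$ in $L^1$ near each point that is not an atom of $\hat\nu$. So $\hat\nu_i$ is purely atomic, and \eqref{even} gives
\begin{equation}\label{diff}
\hat\nu_i(\R^2)-\hat\nu_i(\{0\})\in4\pi\N .
\end{equation}
On the other hand, $\eps^k(rs_k)\to\sum_j\int\omega_r\,d\hat\nu_j$, and $\sigma_j^k(rs_k)\to\hat\nu_j(B_r)/2\pi$ for all but countably many $r$. Let $r\to0$ or $r\to\infty$, and use \eqref{dom} and a diagonal argument. We find that $(\hat\nu_j(\{0\})/2\pi)_j$ and $(\hat\nu_j(\R^2)/2\pi)_j$ are both neck masses of $f^k$. By Lemma \ref{l-poh}, both belong to $\Gamma(\mu)$. By \eqref{form}, the left side of \eqref{diff} lies in $4\pi\sum_j\Z\mu_j$. This contradicts the $Q$-condition.
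\end{proof}

\begin{proof}[Proof of Theorem \ref{t-concen}, Theorem \ref{t-apriori} and Theorem \ref{t-apriori2}]
Let $u^k$ solve \eqref{global} with bounded parameters $\rho_i^k>0$. Put
$$c_i^k=\log\rho_i^k-\log\int_Mh_ie^{u_i^k}dV_g,\qquad f_i^k=h_ie^{u_i^k+c_i^k}.$$
Then $\int_Mf_i^k\,dV_g=\rho_i^k$ and
\begin{equation}\label{green}
\tilde u_i^k=\sum_jk_{ij}\int_MG(\cdot,y)f_j^k(y)\,dV_g(y).
\end{equation}
Pass to a subsequence such that $\rho^k\to\rho$ and $f_i^k\,dV_g\rightharpoonup\nu_i$. Let $\mathcal B$ be the set of atoms of $\sum_i\nu_i$.

About any $p\in M$, choose an isothermal chart $B_2$, with $g=e^\phi|dx|^2$, that contains no point of $S\setminus\{p\}$. In this chart $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth. By \eqref{green}, the functions $e^\phi f_i^k\mathbf 1_{B_1}$ form a Toda sequence on $B_{1/2}$. Its source is $(\alpha_t^i)_i$ if $p=p_t$, and $0$ if $p\notin S$. Moreover,
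$$b_i^k=c_i^k+O(1),\qquad\tilde u_i^k=\sum_jk_{ij}U_j^k+O(1)\qquad\text{on }B_{1/2}.$$
By \eqref{even}, $\mathcal B$ is finite. By Lemma \ref{l-alt}, $c_i^k\le C$ and $\tilde u^k$ is locally bounded in $M\setminus\mathcal B$. Since $c_i^k\le C$, no atom can form where $\tilde u^k$ is bounded above. So $\mathcal B$ is the blowup set, and $\tilde u^k$ is bounded on $M$ if $\mathcal B$ is empty.

Suppose that $\mathcal B$ is not empty. Lemma \ref{l-alt}(b) gives an $i$ with $\nu_i(\mathcal B)>0$ and $c_i^k\to-\infty$. In particular $\rho_i>0$, so $\log\int_Mh_ie^{u_i^k}dV_g\to\infty$. This proves Theorem \ref{t-concen}. It also shows that $f_i^k\to0$ in $L^1_{\rm loc}(M\setminus\mathcal B)$, and hence
$$0<\rho_i=\sum_{p\in\mathcal B}\nu_i(\{p\}).$$
If all strengths are integers, \eqref{even} gives $\rho_i\in4\pi\N$. Under the hypothesis on the strengths in Theorem \ref{t-apriori2}, \eqref{even} and Lemma \ref{l-poh} give $\rho_i\in\Gamma_i$. Both conclusions are excluded in the respective theorems. Thus, for fixed admissible $\rho$ with positive entries, every sequence of solutions has a subsequence with $\tilde u^k$ bounded on $M$. This proves both estimates.

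A zero entry of $\rho$ can occur only in Theorem \ref{t-apriori}, because $0\in\Gamma_i$. In that case delete the indices with $\rho_i=0$. The remaining submatrix of $\K$ is again a semisimple Cartan matrix, so the remaining $\tilde u_j$ are bounded. By \eqref{green}, the deleted $\tilde u_i$ are fixed linear combinations of these.
\end{proof}

\begin{rem}
Let $\alpha=0$ and $\K=A_2,B_2$ or $G_2$, and put $\kappa=-k_{21}$. By Theorem \ref{t-main} and \eqref{poh}, $\sigma=2(a,b)$ with integers satisfying $\kappa a^2-\kappa ab+b^2=\kappa a+b$. This ellipse has $6$, $8$ or $12$ integer points, respectively, and their doubles are the elements of $\Gamma(1,1)$. This recovers the first assertion of Corollary 1.5 in the first arXiv version of \cite{LWYZ}.

That corollary also asserts that $u_i^k(x)+2\log|x-x^k|\le C$ for suitable points $x^k$, unless $\sigma$ is the largest pair. This claim does not appear in the abstract of the published version, and we do not reprove it because it fails. Take
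$$v(z)=\big(z,\ k^{-1}(z^2+k^{-2}),\ k^{-4}\big),\qquad D_1=|v|^2,\qquad D_2=|v\wedge v'|^2,$$
so that $D_2=k^{-2}|z^2-k^{-2}|^2+k^{-8}+4k^{-10}|z|^2$. Define $u^k$ by
$$e^{u_1^k}=\Delta\log D_1=\frac{4D_2}{D_1^2},\qquad e^{u_2^k}=\Delta\log D_2=\frac{16k^{-10}D_1}{D_2^2}.$$
Then $u^k$ solves \eqref{local} for $A_2$, with $h_i^k=1$ and $\alpha=0$. Since $D_1\to|z|^2$ and $k^2D_2\to|z|^4$, condition \eqref{hyp} holds, $0$ is the only blowup point, and $\sigma=(2,4)$. But $e^{u_2^k(\pm1/k)}\sim16k^4$, and one of the points $\pm1/k$ is at distance at least $1/k$ from any $x^k$.
\end{rem}

\end{document}
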